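\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ev}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\hL}{\widehat L}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Stability of competing L\'evy particles]{Necessary and sufficient conditions for the stability of competing L\'evy particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles on the line or the half-line, where the particle of rank $k$ follows the $k$th component of a L\'evy process. We determine exactly when the gap process has an invariant distribution, with no assumption on the moments, the jump activity or the Gaussian part of the noise. On the line the criterion is integrability together with the drift condition known for Brownian particles. On the half-line it involves an integral test of Erickson type. For independent components we show that the invariant distribution is always unique on the half-line, and is unique on the line if and only if the noise is not lattice. Under a smoothing condition, which covers Brownian and $\alpha$-stable noise, we prove convergence in total variation. We also find the finite moments of the limit and the exact polynomial exponent of the convergence.
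\end{abstract}

\maketitle

\section{Introduction}

Particle systems with rank-dependent dynamics serve as models for the distribution of capital in an equity market \cite{bfk,ip}, where the ranked market weights are functions of the gaps between the particles. For Brownian particles on the line it is known exactly when the gaps have an invariant distribution: every proper group of lowest particles must have a larger average drift than the whole system (see \cite{pp,ip,sa17}). Shkolnikov \cite{sh} introduced jumps into such systems, on the line and on a half-line. He gave sufficient conditions for the existence and uniqueness of an invariant distribution and for convergence to it. In this paper we find necessary and sufficient conditions for finite systems, and we allow arbitrary L\'evy noise.

Let $L=(L_1,\ldots,L_N)$ be a L\'evy process in $\rr^N$, and let $\nu_j$ be the L\'evy measure of $L_j$. The particles move according to
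\begin{equation}\label{named}
dX_i(t)=\sum_{k=1}^N 1_{\{r_i(t)=k\}}\,dL_k(t)+dR_i(t),\qquad 1\le i\le N,
\end{equation}
where $r(t)$ is a predictable permutation ranking the coordinates of $X(t-)$ from bottom to top. In the \emph{unregulated} system, $N\ge2$ and $R_i\equiv0$. In the \emph{regulated} system, $R_i$ is the minimal nondecreasing process keeping $X_i$ in $[0,\infty)$, so a particle which jumps below $0$ is placed at $0$. The ordered configuration $Y_1\le\cdots\le Y_N$ satisfies a closed equation, which has a unique strong solution for every $L$ (Proposition \ref{construction}). We take this solution as the definition of the system. Our results therefore apply to every solution of \eqref{named}, and they also make sense when \eqref{named} has none.

To treat both systems together, we set
\begin{align*}
\widehat x&=x-N^{-1}(x_1+\cdots+x_N)(1,\ldots,1), &\I&=\{1,\ldots,N-1\} &&\text{(unregulated)},\\
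\widehat x&=x, &\I&=\{0,\ldots,N-1\} &&\text{(regulated)}.
\end{align*}
The \emph{gap process} is $Z=\widehat Y$. It is in linear bijection with the vector of gaps $Y_{k+1}-Y_k$, $k\in\I$, where $Y_0=0$. We write $Z^z$ for the process started at $z$ and $P_t$ for its transition kernel. Invariant distributions are always probability measures. Finally, put
\[
T_k(x)=x_{k+1}+\cdots+x_N,\qquad S_k=T_k(\hL),\qquad k\in\I.
\]
Our only standing assumption is the following.

\begin{assumption}\label{nondeg}
None of the processes $S_k$, $k\in\I$, vanishes identically.
\end{assumption}

This holds if the Gaussian part of $L$ is nondegenerate, and also if the components of $L$ are independent and $L_N$ is not deterministic. For the regulated system we need the truncated mean of the downward jumps of the top particle,
\[
A(x)=1+\int_{(-\infty,-1)}(|u|\wedge x)\,\nu_N(du),\qquad x\ge1.
\]
Note that $A(\infty)<\infty$ if and only if $\ev[L_N(1)^-]<\infty$.

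\begin{theorem}[Existence of invariant distributions]\label{exist}
\textup{(a)} The gap process of the unregulated system has an invariant distribution if and only if
\begin{equation}\label{condline}
\ev|\hL(1)|<\infty\qquad\text{and}\qquad \ev[S_k(1)]<0,\quad 1\le k\le N-1.
\end{equation}

\textup{(b)} The gap process of the regulated system has an invariant distribution if and only if
\begin{equation}\label{erickson}
\int_{(1,\infty)}\frac{x}{A(x)}\,\nu_j(dx)<\infty,\qquad 1\le j\le N,
\end{equation}
and, in the case $A(\infty)<\infty$, also
\begin{equation}\label{condhalf}
\ev[L_k(1)]+\cdots+\ev[L_N(1)]<0,\qquad 1\le k\le N.
\end{equation}
\end{theorem}

When $A(\infty)<\infty$, condition \eqref{erickson} says that $\ev[L_j(1)^+]<\infty$ for all $j$, so the means in \eqref{condhalf} exist in $[-\infty,\infty)$. We call a system \emph{stable} if it satisfies the criterion of Theorem \ref{exist}. We call $L$ \emph{lattice} if there are $\gamma_0\in\rr$ and $\kappa>0$ such that almost surely $L_j(t)-\gamma_0t\in\kappa\zz$ for all $j$ and $t$.

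\begin{theorem}[Uniqueness]\label{unique}
Let the system be stable. Suppose that $L$ has independent components or a nondegenerate Gaussian part.

\textup{(a)} In the unregulated system the invariant distribution is unique if and only if $L$ is not lattice.

\textup{(b)} In the regulated system the invariant distribution is unique.

In all cases of uniqueness, any two solutions driven by the same $L$ satisfy $|Z^z(t)-Z^{z'}(t)|\to0$ almost surely, and $P_t(z,\cdot)$ converges weakly to the invariant distribution for every $z$.
\end{theorem}

\begin{theorem}[Convergence in total variation]\label{tv}
Let the system be stable, and suppose that one of the following holds.
\begin{itemize}
\item[(i)] The Gaussian part of $L$ is nondegenerate.
\item[(ii)] The components of $L$ are independent, and each $L_j(t)$, $t>0$, has a density. In the regulated case, moreover, $\nu_j((0,\infty))=\infty$ whenever $L_j$ has bounded variation.
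\end{itemize}
Then the invariant distribution $\pi$ is unique, and $\|P_t(z,\cdot)-\pi\|_{TV}\to0$ for every $z$.
\end{theorem}

For the last result, let $\theta(x)=\max_jx_j^+$ and $\Theta=\theta(\hL(1))$.

\begin{theorem}[Moments and rates]\label{rates}
Let the system be stable, with $A(\infty)<\infty$ in the regulated case. Let $\pi$ be an invariant distribution.

\textup{(a)} For $p>0$, we have $\int|z|^p\,\pi(dz)<\infty$ if and only if $\ev[\Theta^{p+1}]<\infty$.

\textup{(b)} Let $\alpha=\sup\{r:\ev[\Theta^r]<\infty\}\in[1,\infty]$. Under the hypotheses of Theorem \ref{tv}, for every $z$,
\[
\limsup_{t\to\infty}\frac{\log\|P_t(z,\cdot)-\pi\|_{TV}}{\log t}=1-\alpha.
\]
\end{theorem}

The model of \cite{sh} corresponds to $L_k(t)=\delta_kt+\sigma_k\beta_k(t)+\lambda_k(t)$, with $\sigma_k>0$, independent Brownian motions $\beta_k$ and i.i.d.\ centered compound Poisson processes $\lambda_k$ (see \cite[Lemma 2.1]{sh}). Theorems 1.2 and 1.3 of \cite{sh} require $N\,\ev\sum_{s\le1}|\Delta\lambda_1(s)|$ to be smaller than every difference $\delta_k-\delta_{k+1}$, and on the half-line also smaller than $-\delta_1$. By Theorems \ref{exist} and \ref{tv}, the conclusions of those theorems hold if and only if
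\[
\frac1k\sum_{j=1}^k\delta_j>\frac1N\sum_{j=1}^N\delta_j\quad(1\le k<N),
\qquad\text{respectively}\qquad
\sum_{j=k}^N\delta_j<0\quad(1\le k\le N).
\]
In particular, no bound on the jumps is needed.

The closest earlier result is due to Barnes and Sarantsev \cite{bs}; see also \cite{sa16} for two particles. They proved that the drift condition in \eqref{condline} is sufficient for convergence in total variation in the unregulated system, assuming a nondegenerate Gaussian part, a finite L\'evy measure and finite variance. They singled out noise with infinitely many jumps, in particular $\alpha$-stable noise, as an important case which their proof does not reach. For independent $\alpha$-stable noise with rank-dependent drifts, our results show that the system on the line is stable exactly when $\alpha>1$ and the drift condition holds. For $1<\alpha<2$ the exponent of convergence is then $1-\alpha$. On the half-line we know of no improvement of \cite{sh} for general $N$. Results on L\'evy processes reflected in an orthant, such as \cite{kr}, concern a different rule at the jumps, because here particles jump over one another.

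Some special cases are classical. For $N=1$, Theorem \ref{exist}(b) is Erickson's test \cite{er} for drifting to $-\infty$. For $N=2$, the unregulated gap is a continuous-time version of the reflected random walk $z\mapsto|z+\xi|$, for which the roles of the first moment and of the lattice condition are known \cite{le,pw,kw}. The loss of one moment in Theorem \ref{rates}(a) is the phenomenon found for queues by Kiefer and Wolfowitz \cite{kiwo}.

Three examples clarify the statements.
\begin{itemize}
\item On the half-line it is not enough that all $S_k$ tend to $-\infty$. Let $N=2$ and let $L_2$ be a Brownian motion with negative drift. Let $L_1$ be independent and compound Poisson, with upper and lower tails $x^{-1/2}$ and $x^{-1/4}$. Then $S_0,S_1\to-\infty$, but \eqref{erickson} fails.
\item Theorem \ref{unique} does not extend to all dependent components. Let $L$ be a Poisson process multiplied by $(1,0,-2)$. The regulated system is stable, and every state $(0,x,1)$ with $0\le x\le1$ is absorbing.
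\item Theorem \ref{tv} needs some smoothing. Let $N=2$ and $L_2=0$, and let $L_1$ be compound Poisson with jumps $1$ and $\sqrt2$. The unregulated gap has a unique invariant distribution. However, started at $x$ it stays in $\pm x+\zz+\sqrt2\,\zz$, so it cannot converge in total variation from every initial value.
\end{itemize}
We do not claim that the smoothing condition of Theorem \ref{tv} is necessary, and we do not treat infinite systems.

The proofs rest on the fact that sorting does not increase distances. This gives the construction of the process for arbitrary noise. For finite means we use powers of the Lyapunov function of \cite{bfk,bs}, and for infinite means a smoothed renewal function. The necessity of the integral conditions comes from a balance inequality for the top particle. For uniqueness we follow the approach to random contractions in \cite{le,pw}. The main step is to show that two solutions can keep a constant positive distance only if the noise is lattice.

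Section \ref{sec2} constructs the processes and collects their properties. Theorems \ref{exist} and \ref{unique} are proved in Section \ref{sec3}, and Theorems \ref{tv} and \ref{rates} in Section \ref{sec4}.

\section{Construction and properties of the processes}\label{sec2}

\subsection{The ordered system}

Let $e_1,\ldots,e_N$ be the standard basis of $\rr^N$. We use the conventions $e_0=0$ and $x_0=0$ for $x\in\rr^N$. Put $W=\{y:y_k\le y_{k+1},\ k\in\I\}$. Let $\Pi x\in W$ be the nondecreasing rearrangement of $x$ in the unregulated case, and of $(x_1^+,\ldots,x_N^+)$ in the regulated case. A \emph{solution} with driver $L$ and initial value $y\in W$ is a c\`adl\`ag process $Y$ in $W$ such that
\begin{gather}
Y(t)=y+L(t)+\sum_{k\in\I}\ell_k(t)(e_{k+1}-e_k),\label{sk1}\\
Y(t)=\Pi\bigl(Y(t-)+\Delta L(t)\bigr),\qquad \int_0^\infty(Y_{k+1}-Y_k)\,d\ell_k^c=0.\label{sk2}
\end{gather}
Here the $\ell_k$ are nondecreasing and start at $0$, and $\ell_k^c$ is the continuous part of $\ell_k$. Observe that $\ell_k=T_k(Y-y-L)$. The following consequence of \eqref{sk2} will be used repeatedly:
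\begin{equation}\label{flat}
\text{$\ell_k$ is constant on any interval on which $Y_{k+1}-Y_k\ge\eta$ and $|\Delta L|<\eta/2$.}
\end{equation}

Equations \eqref{sk1} and \eqref{sk2} form a Skorokhod problem with a nonexpansive jump rule, of the kind studied in \cite{mrst}. We give a short direct construction. It uses Tanaka's theorem \cite{ta} that the Skorokhod problem with normal reflection in a convex polyhedral domain has a unique solution for every continuous driver.

\begin{prop}\label{construction}
\textup{(a)} For every $y\in W$ there is a unique solution, and it is adapted to $L$. It is the limit, locally uniformly in probability, of the solutions obtained by removing the compensated jumps of size at most $1/n$ from $L$.

\textup{(b)} Let $Y,Y'$ be solutions with drivers $L,L'$, and let $D=Y'-Y$. If $L=L'$, then $\sum_i\phi(D_i(t))$ is nonincreasing for every convex $\phi\in C^1(\rr)$ with $\phi\ge\phi(0)=0$. If $L'-L$ has finite variation, then
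\begin{equation}\label{perturb}
|D(t)|\le|D(0)|+\operatorname{Var}_{[0,t]}(L'-L).
\end{equation}

\textup{(c)} If $X$ solves \eqref{named}, then its ordered configuration solves \eqref{sk1} and \eqref{sk2}.
\end{prop}

\begin{proof}
(1) Put $\Phi(x)=\sum_i\phi(x_i)$. We have $D_{k+1}\le D_k$ where $\ell_k'^c$ increases, and $D_{k+1}\ge D_k$ where $\ell_k^c$ increases. Hence
\begin{equation}\label{mono1}
\nabla\Phi(D)\cdot(e_{k+1}-e_k)\,d(\ell_k'^c-\ell_k^c)\le0.
\end{equation}
Moreover,
\begin{equation}\label{mono2}
\Phi(\Pi x'-\Pi x)\le\Phi(x'-x),\qquad x,x'\in\rr^N.
\end{equation}
Indeed, taking positive parts moves each $x_i'-x_i$ toward $0$. By convexity, exchanging two coordinates of $x'$ which are ordered oppositely to those of $x$ does not increase $\Phi(x'-x)$.

If $L'-L$ has finite variation, so does $D$. The chain rule applied to $\Phi(D)$, and to $(\eta+|D|^2)^{1/2}$ with $\eta\downarrow0$, now gives (b). In particular, solutions are unique.

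(2) Let $L^n$ be the truncated driver. It has finitely many jumps on bounded intervals, so we obtain a solution $Y^n$ by using Tanaka's theorem between the jumps and \eqref{sk2} at the jumps. The corresponding $\ell^n_k$ are nondecreasing because $T_k(\Pi x)\ge T_k(x)$.

For $m>n$, the process $M=L^m-L^n$ is a purely discontinuous martingale with $\ev|M(t)|^2\le c_nt$, where $c_n\to0$. For $D=Y^m-Y^n$, It\^o's formula with \eqref{mono1} and \eqref{mono2} gives
\[
|D(t)|^2\le2\int_0^tD(s-)\cdot dM(s)+\sum_{s\le t}|\Delta M(s)|^2.
\]
Stopping when $|D|^2$ first exceeds $\eta$ yields $\pp(\sup_{s\le t}|D(s)|^2>\eta)\le c_nt/\eta$. Thus $Y^n$ and $\ell^n_k$ converge locally uniformly in probability, and almost surely along a subsequence.

The limits satisfy \eqref{sk1} and the jump rule. Let $s$ be a continuity time of $L$ with $Y_{k+1}(s)>Y_k(s)$. By \eqref{flat}, the $\ell_k^n$ are eventually constant on a fixed neighborhood of $s$, and hence so is $\ell_k$. As $L$ has countably many jumps, the second condition in \eqref{sk2} follows. This proves (a).

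(3) Let $Y$ be the ordered configuration of $X$. The jump rule is clear. Fix $k$, and let $J(s)=\{i:r_i(s)>k\}$. For each set $J$ of $N-k$ indices, $G_J=T_k(Y)-\sum_{i\in J}X_i$ is a nonnegative semimartingale, and $G_J(s-)=0$ when $J(s)=J$. By the Tanaka--Meyer formula, $\int1_{\{G_J(s-)=0\}}\,dG_J(s)$ is nondecreasing. Therefore
\[
T_k(Y-Y(0)-L)=\sum_J\int1_{\{J(s)=J\}}\Bigl(dG_J(s)+\sum_{i\in J}dR_i(s)\Bigr)
\]
is nondecreasing. Near a continuity time at which $Y_{k+1}>Y_k$, the set $J(s)=J$ is constant, $G_J$ vanishes and the $R_i$, $i\in J$, are constant. This proves (c).
\end{proof}

\subsection{Properties of the gap process}

The process $Z$ is the solution with driver $\hL$, and its state space is $\hW=\{\widehat y:y\in W\}$. By uniqueness and \eqref{perturb}, $Z$ and the pair $(Z^z,Z^{z'})$ are strong Markov processes. They are Feller, in the sense that their semigroups preserve bounded continuous functions.

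Let $(b,\Sigma,\nu)$ be the L\'evy triplet of $\hL$, with the jumps of size at most $1$ compensated. For $f\in C^2(\rr^N)$ put $\mathcal Rf(z,\xi)=f(z+\xi)-f(z)-\xi\cdot\nabla f(z)$ and
\[
\G f(z)=b\cdot\nabla f(z)+\tfrac12\operatorname{tr}(\Sigma\nabla^2f(z))
+\int_{|\xi|\le1}\mathcal Rf(z,\xi)\,\nu(d\xi)
+\int_{|\xi|>1}\bigl[f(\Pi(z+\xi))-f(z)\bigr]\nu(d\xi).
\]

\begin{lemma}\label{ito}
Let $f\ge0$ be $C^2$, and let the last integral be locally bounded in $z$. Suppose that $f\circ\Pi\le f$ and that $(e_{k+1}-e_k)\cdot\nabla f\le0$ on the face $\{z_k=z_{k+1}\}$ for each $k\in\I$. Then $f(Z(t))-\int_0^t\G f(Z(s))\,ds$ is the sum of a local martingale and a nonincreasing process. If both inequalities are reversed, the same holds with a nondecreasing process.
\end{lemma}

\begin{proof}
By It\^o's formula, this process differs from a local martingale by
\[
\sum_{k\in\I}\int_0^t(e_{k+1}-e_k)\cdot\nabla f(Z)\,d\ell_k^c
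+\sum_{s\le t,\ |\Delta\hL(s)|\le1}(f\circ\Pi-f)\bigl(Z(s-)+\Delta\hL(s)\bigr).\qedhere
\]
\end{proof}

We call a closed set \emph{invariant} for a process if, started in the set, the process almost surely never leaves it. By the Feller property, the support of an invariant distribution is an invariant set.

\begin{lemma}\label{support}
Let $\K\subset\hW^2$ be a closed invariant set for the pair process, and let $(z,z')\in\K$.

\textup{(a)} If $0\ne\xi\in\supp\nu$, then $(\Pi(z+\xi),\Pi(z'+\xi))\in\K$.

\textup{(b)} If $\hL$ has bounded variation with drift $\widehat\gamma$, then the pair of solutions started at $(z,z')$ with driver $t\mapsto\widehat\gamma t$ stays in $\K$.
\end{lemma}

\begin{proof}
(a) Let $\tau$ be the first time at which $\hL$ has a jump in a small ball around $\xi$. Before $\tau$, the pair agrees with the pair driven by $\hL$ without these jumps. The latter is independent of $\tau$ and right-continuous at time $0$. Hence, with positive probability, the pair at time $\tau-$ is as close to $(z,z')$ as we wish. At time $\tau$ it lies in $\K$. It remains to shrink the ball and use that $\K$ is closed.

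(b) For all $t,\eta>0$, the event $\sum_{s\le t}|\Delta\hL(s)|<\eta$ has positive probability. Now apply \eqref{perturb}.
\end{proof}

By considering the diagonal, we see that Lemma \ref{support} also applies to invariant sets of $Z$ itself. When the components of $L$ are independent, we call $u\ne0$ a \emph{jump of rank $j$} if $u\in\supp\nu_j$. Then $\widehat{ue_j}\in\supp\nu$.

\section{Invariant distributions}\label{sec3}

\subsection{Existence}

Below, $c$ and $C$ denote positive constants which may change from line to line. By \cite[Theorem 25.3]{sato}, $\ev[\Theta^r]<\infty$ if and only if $\int_{|\xi|>1}\theta(\xi)^r\,\nu(d\xi)<\infty$. In the unregulated case $\nu$ is carried by vectors with zero sum, for which $|\xi|/N\le\theta(\xi)\le|\xi|$.

We first construct test functions for the regulated system. Let $\mu$ be the sum of a unit mass at $1$ and the image of $\nu_N|_{(-\infty,-1)}$ under $u\mapsto-u$. Then $A(x)=\int(u\wedge x)\,\mu(du)$ for $x\ge1$. Let $U(x)$ be the expected time spent in $(-\infty,x]$ by a compound Poisson process with L\'evy measure $\mu$ started at $0$. The strong Markov property gives, for $x\in\rr$ and $u\ge0$,
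\[
U(x+u)-U(x)\le U(u),\qquad \int[U(x)-U(x-v)]\,\mu(dv)=1_{\{x\ge0\}}.
\]
We also have Erickson's inequality \cite{er}
\[
x/A(x)\le U(x)\le2x/A(x),\qquad x\ge1.
\]
To see it, truncate the jumps at $x$ and sum them up to the first passage above $x$. The sum lies in $[x,2x]$, and its mean is $U(x)A(x)$ by Wald's identity. Consequently, \eqref{erickson} is equivalent to
\begin{equation}\label{erickson2}
\int_{|\xi|>1}U(\theta(\xi))\,\nu(d\xi)<\infty.
\end{equation}

Fix a smooth probability density $\rho$ supported in $[0,1]$. For $a\ge1$ put $g_a(x)=\int U(x-as)\rho(s)\,ds$. This function is smooth and nondecreasing, vanishes on $(-\infty,0]$, and is at least $U(x-a)$. The measure $dU$ gives mass at most $U(a)$ to any interval of length $a$. Hence, for $u\ge0$,
\begin{gather}
g_a'+|g_a''|\le C/A(a),\qquad g_a(x+u)-g_a(x)\le U(u),\label{g1}\\
\int[g_a(x)-g_a(x-v)]\,\mu(dv)\le1,\quad\text{with equality for }x\ge a,\label{g2}
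\end{gather}
where $C$ does not depend on $a$.

Let $V(z)=(1+|z|^2)^{1/2}$. The next lemma provides the Lyapunov functions.

\begin{lemma}\label{lyap}
Let the system be stable. In each of the two cases below there is a compact set $\mathcal C$ such that, for all $z$ and $t$,
\begin{equation}\label{drift}
\ev f(Z^z(t))+c\int_0^t\ev V^p(Z^z(s))\,ds\le f(z)+C\int_0^tP_s(z,\mathcal C)\,ds.
\end{equation}

\textup{(a)} The system is unregulated or $A(\infty)<\infty$. Here $p\ge0$ is any number with $\ev[\Theta^{p+1}]<\infty$, and $f=V^{p+1}$. The value $p=0$ is always allowed.

\textup{(b)} The system is regulated and $A(\infty)=\infty$. Here $p=0$ and $f(z)=\sum_ig_a(z_i)$ with $a$ large enough.
\end{lemma}

\begin{proof}
Both functions satisfy the hypotheses of the first part of Lemma \ref{ito}. By localization and Fatou's lemma, it suffices to show that $\G f\le-cV^p$ outside a compact set.

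(a) In the regulated case let $\xi^K=(\xi_j\vee(-K))_{j\le N}$, and in the unregulated case let $\xi^K=\xi$. Then $f(\Pi(z+\xi))\le f(z+\xi^K)$. Put $m=b+\int_{|\xi|>1}\xi^K\,\nu(d\xi)$. By stability we can fix $K$ so large that $T_k(m)<0$ for all $k\in\I$. Summation by parts gives
\[
z\cdot m=\sum_{k\in\I}(z_{k+1}-z_k)\,T_k(m)\le-c|z|,\qquad z\in\hW.
\]
Moreover,
\[
\G f(z)\le(p+1)V^{p-1}(z)\,z\cdot m+CV^{p-1}(z)+\int_{|\xi|>1}\mathcal Rf(z,\xi^K)\,\nu(d\xi).
\]
The ratio $|\mathcal Rf(z,\xi^K)|/V^p(z)$ tends to $0$ as $|z|\to\infty$. It is bounded by $C(1+|\xi^K|)^{p+1}$, which is $\nu$-integrable on $\{|\xi|>1\}$. The claim follows by dominated convergence.

(b) By \eqref{g1}, the first three terms of $\G f$ are at most $C/A(a)$, and
\[
f(\Pi(z+\xi))-f(z)\le N\min\Bigl(U(\theta(\xi)),\frac{C\theta(\xi)}{A(a)}\Bigr)-\bigl[g_a(z_N)-g_a(z_N-\xi_N^-)\bigr].
\]
The integral of the minimum over $\{|\xi|>1\}$ tends to $0$ as $a\to\infty$, by \eqref{erickson2} and dominated convergence. For $z_N\ge a$, the integral of the bracket is at least $1-C/A(a)$ by \eqref{g1} and \eqref{g2}. So for large $a$ we have $\G f\le-1/2$ outside the compact set $\{z_N\le a\}$.
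\end{proof}

For the converse we compare the upward and downward moves of the top particle in equilibrium. Let $g\in C^2(\rr)$ be nondecreasing and vanish on $(-\infty,0]$. Fix a smooth $\chi:\rr\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ set
\[
h_R(x)=\int_0^xg'(v)\chi(v/R)\,dv,\qquad g^*(x)=\sup_{|v-x|\le1}\bigl(g'(v)+|g''(v)|\bigr).
\]

\begin{lemma}\label{balance}
Let $\pi$ be an invariant distribution. Then, with $C$ independent of $R$,
\begin{multline}\label{bal}
\int\pi(dz)\int_{|\xi|>1}\bigl[h_R(\theta(\xi)-|z|)-h_R(z_N)\bigr]^+\nu(d\xi)\\
\le\int\pi(dz)\Bigl(Cg^*(z_N)+\int_{|\xi|>1}\bigl[h_R(z_N)-h_R(z_N-\xi_N^-)\bigr]\nu(d\xi)\Bigr).
\end{multline}
If the right-hand side is finite with $g$ in place of $h_R$, then $\int_{|\xi|>1}g(\theta(\xi)-x)\,\nu(d\xi)<\infty$ for some $x\ge0$.
\end{lemma}

\begin{proof}
The function $f(z)=h_R(z_N)$ satisfies the reversed inequalities in Lemma \ref{ito}, and both $f$ and $\G f$ are bounded. Stationarity therefore gives $\int\G f\,d\pi\le0$. The first three terms of $\G f(z)$ are at least $-Cg^*(z_N)$.

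Next, the top coordinate of $\Pi(z+\xi)$ is at least $\theta(\xi)-|z|$ and at least $z_N-\xi_N^-$. The first bound controls the positive part of $f(\Pi(z+\xi))-f(z)$ from below, and the second controls its negative part from above. This proves \eqref{bal}.

The increments of $h_R$ are at most those of $g$, and $h_R\to g$ pointwise. Under the last hypothesis, Fatou's lemma shows that the inner integral on the left, with $g$ in place of $h_R$, is finite for some $z$. Take $x=|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
(1) Let the system be stable. By \eqref{drift} with $p=0$, the averages $t^{-1}\int_0^tP_s(z,\cdot)\,ds$ have a nonzero vague limit point $\lambda$ as $t\to\infty$. The Feller property gives $\int P_s\varphi\,d\lambda\le\int\varphi\,d\lambda$ for continuous $\varphi\ge0$ with compact support. Thus $\lambda P_s\le\lambda$. Both measures have the same finite mass, so they are equal. Normalizing $\lambda$ gives an invariant distribution.

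(2) Conversely, let $\pi$ be an invariant distribution. In the regulated case apply Lemma \ref{balance} with $g=g_1$. By \eqref{g1} and \eqref{g2}, the right-hand side of \eqref{bal} is finite with $g_1$ in place of $h_R$. Since $U(\theta(\xi))\le g_1(\theta(\xi)-x)+U(x+1)$, we obtain \eqref{erickson2}.

(3) In the unregulated case choose $g$ with $g(x)=x$ for $x\ge1$ and $g'\le2$. Put $m(R)=\int_{|\xi|>1}(|\xi|\wedge R)\,\nu(d\xi)$, and let $K\ge1$. For $|z|\le K$, the bracket on the left of \eqref{bal} is at least $(|\xi|\wedge R)/N-2K-1$. The bracket on the right is at most $K$ for $|z|\le K$, and at most $2(|\xi|\wedge R)$ for all $z$. Hence
\[
N^{-1}\pi(|z|\le K)\,m(R)\le C_K+2\pi(|z|>K)\,m(R),
\]
with $C_K$ independent of $R$. Taking $K$ large shows that $m(R)$ is bounded. Thus $\ev|\hL(1)|<\infty$.

(4) Suppose that the system is unregulated or that $A(\infty)<\infty$. By steps (2) and (3), the means $\ev[S_k(1)]$ exist in $[-\infty,\infty)$. Since $T_k\ge0$ on $\hW$ and $\ell_k$ is nondecreasing,
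\[
T_k(Z(t))\ge\sup_{s\le t}\bigl(S_k(t)-S_k(s)\bigr)\overset{d}{=}\sup_{s\le t}S_k(s).
\]
Suppose that $\ev[S_k(1)]\ge0$. By Assumption \ref{nondeg}, $S_k$ then either oscillates or drifts to $+\infty$, so $\sup_sS_k(s)=\infty$ almost surely. This contradicts stationarity. Hence all the means are negative.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{unique}]
(1) An invariant distribution exists. Comparison with a stationary solution by means of \eqref{perturb} shows that $Z^z(t)$, $t\ge0$, is tight for every $z$. So the time averages of the laws of $Z^z$, and of $(Z^z,Z^{z'})$, have weak limit points. These are invariant by the Feller property.

In the unregulated lattice case, $\hL$ is compound Poisson, and the continuous function $\max_{i,j}\operatorname{dist}(z_i-z_j,\kappa\zz)$ is constant along the paths of $Z$. Each of its values in $[0,\kappa/2]$ therefore yields a different invariant distribution.

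From now on we exclude this case. It suffices to prove that $|Z^z(t)-Z^{z'}(t)|\to0$ almost surely for all $z,z'$. Uniqueness and weak convergence then follow by giving $z'$ an invariant distribution.

(2) \emph{Reduction to pairs which never approach each other.} Fix $z,z'$, and let $\lambda$ be a limit point of the time averages for the pair. The distance between the two solutions is nonincreasing. If $\lambda$ is carried by the diagonal, it therefore tends to $0$ almost surely. Suppose instead that $\supp\lambda$ contains a pair whose difference is $d\ne0$.

For a pair $(y,y')$ write $D=y'-y$, which is bounded on $\supp\lambda$. Let $\Phi(D)=\sum_i\phi(D_i)$, with $\phi$ as in Proposition \ref{construction}(b). The expected decrease of $\Phi(D)$ over $[0,t]$ is a nonnegative continuous function of the initial pair. Its $\lambda$-integral is zero, so it vanishes on $\supp\lambda$. Apply this to $\phi(u)=((\pm u-q)^+)^2$ with rational $q\ge0$. These functions determine the entries of $D$ up to order. Hence, from any pair in $\supp\lambda$, the difference $D(t)$ is at all times a rearrangement of $D(0)$. It follows that
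\[
\K=\{(y,y')\in\supp\lambda:\ y'-y\text{ is a rearrangement of }d\}
\]
is a nonempty closed invariant set.

Let $\varepsilon$ be the least distance between distinct numbers among $0,d_1,\ldots,d_N$. We call $k\in\I$ a \emph{cut} of a pair if $D_k\ne D_{k+1}$. Every pair in $\K$ has a cut, because $d\ne0$, and $\sum_id_i=0$ in the unregulated case.

(3) \emph{If $k$ is a cut of a pair in $\K$, then $S_k$ has bounded variation and nonnegative drift.} Start from this pair, and let $\tau$ be the first time at which $|\Delta\hL|>\varepsilon/3$. Distinct rearrangements of $d$ are at distance at least $\varepsilon$, while $|\Delta D|\le2|\Delta\hL|$. So $D$ is constant on $[0,\tau)$. Consequently, in one of the two solutions the $k$th gap is at least $\varepsilon$ throughout $[0,\tau)$, and the corresponding $\ell_k$ vanishes there by \eqref{flat}. As $T_k\ge0$ on $\hW$, we get $S_k\ge-C$ on $[0,\tau)$ with a deterministic $C$.

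Let $\widetilde S_k$ be $S_k$ without the jumps at which $|\Delta\hL|>\varepsilon/3$. It is independent of $\tau$, and $\pp(\tau>t)>0$ for every $t$. Hence $\widetilde S_k(t)\ge-C$ almost surely for every $t$. A L\'evy process bounded from below is a subordinator, and $S_k-\widetilde S_k$ is compound Poisson. This proves the assertion.

If the Gaussian part of $L$ is nondegenerate, this is already a contradiction. We now assume that the components of $L$ are independent. Let $j_+$ be the lowest rank with a positive jump, or $N+1$ if there is none. Let $j_-$ be the highest rank with a negative jump, or $0$ if there is none.

(4) \emph{The regulated system.} Take a pair in $\K$. If $j_->0$, apply a negative jump of rank $j_-$ to it repeatedly, using Lemma \ref{support}(a). After finitely many applications, the lowest $j_-$ coordinates of both configurations are $0$. In all cases we obtain a pair in $\K$ with a cut $k\ge j_-$. In particular $j_-<N$, so $A(\infty)<\infty$. The process $S_k=L_{k+1}+\cdots+L_N$ has no negative jumps, so it is a subordinator by step (3). This contradicts \eqref{condhalf} and proves part (b).

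(5) \emph{The unregulated system.} Here
\[
S_k=\frac{k(N-k)}N\Bigl(\frac1{N-k}\sum_{j>k}L_j-\frac1k\sum_{j\le k}L_j\Bigr).
\]
By step (3) and independence, every $L_j$ has bounded variation. Let $\gamma_j$ be its drift. Since $\ev[S_k(1)]<0$, the process $S_k$ is not a subordinator. Therefore
\begin{equation}\label{alt}
\text{if $S_k$ has nonnegative drift, then $j_+\le k$ or $j_->k$.}
\end{equation}

We picture a pair $(y,y')\in\K$ as $N$ colored particles, where the $i$th particle has position $w_i=(y_i+y_i')/2$ and color $D_i$. Common translations of the particles play no role, so we ignore the recentering. Since $y$ and $y'$ are both ordered, $|w_i-w_j|\ge|D_i-D_j|/2$. Thus
\begin{equation}\label{sep}
\text{particles of different colors are at distance at least $\varepsilon/2$.}
\end{equation}
In particular, ties occur only within a color and may be broken arbitrarily. Lemma \ref{support} provides two moves which preserve $\K$.

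\emph{Jumps.} Let $u$ be a jump of rank $j$. Sorting $y+ue_j$ and $y'+ue_j$ preserves their distance, since the new pair is in $\K$. By the equality case of the rearrangement inequality, a single permutation sorts both vectors. So this move shifts the particle of rank $j$ by $u$, and all particles keep their colors.

\emph{The flow.} Under the driver $\gamma t$, the difference $D$ is continuous and takes finitely many values, so it is constant. The two solutions thus have the same $\ell_k$, and
\[
w_i(t)=w_i(0)+\gamma_it+\ell_{i-1}(t)-\ell_i(t),\qquad \ell_0=\ell_N=0.
\]
Here $\ell_k$ increases only when $w_k=w_{k+1}$, and hence never at a cut. By \eqref{perturb}, all speeds are at most $|\gamma|$.

(6) \emph{Suppose that rank $j$ has a jump $a>0$ and that some pair in $\K$ has a cut $k\ge j$. Then $\gamma_j=\cdots=\gamma_N$, and the jumps of the ranks $j,\ldots,N$ generate a discrete subgroup of $\rr$.}

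Call the particles of rank at least $j$ the \emph{upper group}. It contains two different colors. Call the jump by $a$ of the particle of rank $j$ a \emph{turn}. Turns move only the upper group, and they preserve positions modulo $a$. After finitely many turns we have $w_N\le w_j+a$. From then on, each turn takes the lowest particle of the group to the top and preserves this inequality. So turns permute the group cyclically, and they carry it as far above the other particles as we wish. Some two particles which are adjacent in this cyclic order have different colors.

For $j\le l<N$, turn until these two particles have ranks $l$ and $l+1$, and run the flow. Then $\ell_l=0$, so
\[
0\le w_{l+1}(t)-w_l(t)\le w_{l+1}(0)-w_l(0)+(\gamma_{l+1}-\gamma_l)t,\qquad t\ge0.
\]
Hence $\gamma_j\le\cdots\le\gamma_N$.

Suppose that $\gamma_j<\gamma_N$. Turn until the two particles have ranks $N$ and $j$, and until the group is so high that $\ell_{j-1}$ vanishes under the flow up to time $a/(\gamma_N-\gamma_j)$. During this time $w_N-w_j$ starts in $[0,a]$ and grows at rate at least $\gamma_N-\gamma_j$, so it reaches the value $a$. A turn at that moment puts two different colors at the same point, contrary to \eqref{sep}. Thus $\gamma_j=\cdots=\gamma_N$.

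Next, suppose that the jumps of the ranks $j,\ldots,N$ generate a dense subgroup of $\rr$. Fix two particles of different colors in the upper group. By turning, we can give the first one any rank $l\ge j$, and then shift it by any jump of rank $l$. If the group is high enough, the particle remains in it. By repeating this, we can add any finite sum of such jumps to its position modulo $a$, without changing the other positions modulo $a$.

These sums are dense in $\rr/a\zz$, because a closed subsemigroup of a compact group is a subgroup. We can therefore bring the two particles within distance less than $\varepsilon/2$ modulo $a$. Further turns then bring them within distance less than $\varepsilon/2$ on the line. This contradicts \eqref{sep} and proves the assertion.

(7) Take a pair in $\K$ and a cut $k$. By step (3) and \eqref{alt}, we have $j_+\le k$ or $j_->k$. The unregulated equation is symmetric under $x\mapsto(-x_N,\ldots,-x_1)$, so we may assume that $j_+\le k$. By step (6), $\gamma_{j_+}=\cdots=\gamma_N$, and all jumps of ranks at least $j_+$ lie in a discrete group $\kappa\zz$. If $j_+=1$, then $L$ is lattice.

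Let $j_+>1$. Since $S_k$ has nonnegative drift, the average of $\gamma_1,\ldots,\gamma_k$ is at most $\gamma_N$. The same then holds for the average of $\gamma_1,\ldots,\gamma_{j_+-1}$. So $S_{j_+-1}$ has nonnegative drift, and \eqref{alt} gives $j_-\ge j_+$.

Turns at rank $j_+$ bring at least two different colors to that rank, and they leave rank $1$ untouched. Hence some pair in $\K$ has $D_1\ne D_{j_+}$, and thus has a cut $k'<j_+\le j_-$. The mirror image of step (6) now shows that $\gamma_1=\cdots=\gamma_{j_-}$, and that all jumps of ranks at most $j_-$ lie in a discrete group $\kappa'\zz$.

The two ranges of ranks share the rank $j_+$, which has a nonzero jump. So all $\gamma_j$ are equal and $\kappa/\kappa'$ is rational. Again $L$ is lattice. We excluded this case, so $\K$ cannot exist. This proves part (a).
\end{proof}

\section{Convergence}\label{sec4}

\subsection{Convergence in total variation}

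We normalize the total variation distance so that it takes values in $[0,1]$. Balls, interiors and densities refer to the linear span of $\hW$.

\begin{proof}[Proof of Theorem \ref{tv}]
Under either hypothesis $L$ is not lattice, so Theorem \ref{unique} applies.

(1) We first find an interior point of $\hW$ in $\supp\pi$. Choose $z^*\in\supp\pi$ with the largest possible number of positive gaps. Suppose that some gap vanishes, and let $k\in\I$ be the largest index with $z^*_k=z^*_{k+1}$.

The process started at $z^*$ stays in $\supp\pi$, and its positive gaps remain positive for a positive time. By maximality, the $k$th gap is zero during that time. By \eqref{sk1}, the process $L_{k+1}-L_k$, with $L_0=0$, then has bounded variation. This is impossible under (i).

Under (ii) it follows that $L_{k+1}$ has bounded variation. Since its marginals have densities, $\nu_{k+1}$ is infinite. So rank $k+1$ has arbitrarily small jumps, and in the regulated case it has arbitrarily small positive ones. A sufficiently small such jump splits the particle off its cluster and keeps the other positive gaps positive. By Lemma \ref{support}(a), this contradicts maximality. Hence $z^*$ is an interior point.

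(2) Choose $r>0$ such that the ball of radius $4r$ around $z^*$ lies in the interior of $\hW$. Choose $t_0>0$ such that the event $\{\sup_{s\le t_0}|\hL(s)|<r\}$ has positive probability. The law of $\hL(t_0)$ restricted to this event has a density $q$. Let $\widetilde q=q\wedge1$. As long as $z+\hL$ stays in the interior, it coincides with $Z^z$. Therefore
\[
P_{2t_0}(z,dx)\ge(\widetilde q*\widetilde q)(x-z)\,dx,\qquad |z-z^*|<r.
\]
The function $\widetilde q*\widetilde q$ is continuous and not identically zero. So there are an open ball $B$ around $z^*$ and a measure $\psi$ of mass $c>0$ such that
\begin{equation}\label{doeblin}
P_{2t_0}(z,\cdot)\ge\psi,\qquad z\in B.
\end{equation}
Note that $\pi(B)>0$.

(3) Let $H(z,z')$ be the nonincreasing limit of $\|P_t(z,\cdot)-P_t(z',\cdot)\|_{TV}$ as $t\to\infty$, and let $H^*=\sup H$. For any coupling $(\zeta,\zeta')$ of $P_t(z,\cdot)$ and $P_t(z',\cdot)$, we have $H(z,z')\le\ev H(\zeta,\zeta')$. Thus \eqref{doeblin} gives $H\le(1-c)H^*$ on $B\times B$. By Theorem \ref{unique}, for all $z,z'$,
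\[
\liminf_{t\to\infty}\pp\bigl(Z^z(t)\in B,\ Z^{z'}(t)\in B\bigr)\ge\pi(B).
\]
Using this coupling we get $H^*\le(1-c\,\pi(B))H^*$, so $H^*=0$. Integrating over $z'$ with respect to $\pi$ completes the proof.
\end{proof}

\subsection{Moments and rates}

We use the following special case of a theorem of Douc, Fort and Guillin \cite{dfg} (Theorem 3.10 of the arXiv version). Suppose that a c\`adl\`ag strong Markov process has an irreducible skeleton chain and satisfies \eqref{drift} with $f=V^{p+1}$, $p>0$, and a compact petite set $\mathcal C$. Then $\|P_t(z,\cdot)-\pi\|_{TV}=O(t^{-p})$ for every $z$. Here \emph{petite} means that some mixture of the kernels $P_t(z,\cdot)$ over $t$ dominates a fixed nonzero measure for all $z\in\mathcal C$.

\begin{proof}[Proof of Theorem \ref{rates}]
(a) Let $\ev[\Theta^{p+1}]<\infty$. By \eqref{drift}, for every $z$ and $R$,
\[
\limsup_{t\to\infty}\frac1t\int_0^t\ev\bigl[V^p(Z^z(s))\wedge R\bigr]\,ds\le C/c.
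\]
Integrating with respect to $\pi$ and letting $R\to\infty$ gives $\int V^p\,d\pi<\infty$.

Conversely, let $\int V^p\,d\pi<\infty$. Apply Lemma \ref{balance} with $g(x)=x^{p+1}$ for $x\ge1$. We have $g^*(z_N)\le CV^p(z)$ and $g(z_N)-g(z_N-\xi_N^-)\le CV^p(z)\,\xi_N^-$. Moreover, $\xi_N^-$ is $\nu$-integrable on $\{|\xi|>1\}$. The lemma therefore gives $\int_{|\xi|>1}\theta(\xi)^{p+1}\,\nu(d\xi)<\infty$.

(b) (1) By Theorem \ref{tv}, every skeleton chain is $\pi$-irreducible. For every $z$ there is a $t$ with $P_t(z,B)>0$, and $P_t(\cdot,B)$ is lower semicontinuous. Together with \eqref{doeblin}, this shows that compact sets are petite. Lemma \ref{lyap}(a) and the theorem quoted above give the bound $O(t^{-p})$ for all $0<p<\alpha-1$. So the upper limit is at most $1-\alpha$, which is trivial when $\alpha=1$.

(2) Let $\alpha<\infty$. For the lower bound we compare tails, following Hairer \cite{ha}. Choose $r\ge1$ with $\ev[\Theta^r]<\infty$ and $\beta$ with $\alpha-1<\beta<r$. We can take $r$ arbitrarily close to $\alpha$ and $\beta$ arbitrarily close to $\alpha-1$. By \eqref{drift}, we have $\ev V^r(Z^z(t))\le C_zt$ for $t\ge1$.

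By part (a), $\pi$ has an infinite moment of some order less than $\beta$. Hence there are $x_n\to\infty$ with $\pi(V>x_n)\ge x_n^{-\beta}$. Put $t_n=x_n^{r-\beta}/(2C_z)$. For large $n$, Markov's inequality gives $\pp(V(Z^z(t_n))>x_n)\le x_n^{-\beta}/2$. Therefore
\[
\|P_{t_n}(z,\cdot)-\pi\|_{TV}\ge\tfrac12x_n^{-\beta}=\tfrac12(2C_zt_n)^{-\beta/(r-\beta)}.
\]
Letting $r\to\alpha$ and $\beta\to\alpha-1$ shows that the upper limit is at least $1-\alpha$.
\end{proof}

\end{document}
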